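\documentclass{amsart}
\usepackage{amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bB{\mathbb{B}}
\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}

\begin{document}

\title[A short proof of weak uniqueness]{A short proof of weak uniqueness
for SDEs with almost VMO diffusion and Morrey drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krylov's weak uniqueness theorem for admissible
solutions of It\^o equations with almost VMO diffusion and a Morrey drift
of low integrability. Equations are solved only for smooth coefficients,
and It\^o's formula is applied only to $C^{2}$ functions.
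\end{abstract}

\maketitle

\section{Introduction}

Let $\delta\in(0,1]$, and let $\bS_{\delta}$ be the set of symmetric
$d\times d$ matrices with spectrum in $[\delta,\delta^{-1}]$. Our data are
Borel functions $a:\bR^{d}\to\bS_{\delta}$ and $b:\bR^{d}\to\bR^{d}$, and
numbers $\rho_{a},\rho_{b}>0$, $p_{b}\in(1,\infty)$.

We write $B_{\rho}(x)$ for the open ball of radius $\rho$ centered at $x$,
$B_{\rho}=B_{\rho}(0)$, and $\bB_{\rho}$ for the family of all balls of
radius $\rho$. For a ball or a cube $\Gamma$ put
$$
f_{\Gamma}=\fint_{\Gamma}f\,dx=\frac1{|\Gamma|}\int_{\Gamma}f\,dx,\qquad
\|f\|_{r,\Gamma}=\Big(\fint_{\Gamma}|f|^{r}\,dx\Big)^{1/r}.
$$
Vectors and matrices carry the Euclidean norm. The coefficients are
measured by
$$
a^{\#}_{\rho_{a}}=\sup_{\rho\le\rho_{a}}\sup_{B\in\bB_{\rho}}
\fint_{B}\fint_{B}|a(y)-a(z)|\,dydz,\qquad
\hat b_{\rho_{b}}=\sup_{\rho\le\rho_{b}}\sup_{B\in\bB_{\rho}}
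\rho\,\|b\|_{p_{b},B}.
$$

\begin{remark}
For $a\in VMO$, the quantity $a^{\#}_{\rho_{a}}$ is small once $\rho_{a}$
is. If $d\ge2$, $p_{b}<2$, and $|b(x)|\le c/|(x^{1},x^{2})|$, then
$\hat b_{\rho_{b}}\le N(d,p_{b})c$. Such a drift need not be locally
square integrable.
\end{remark}

We study the equation
\begin{equation}\label{sde}
x_{t}=\int_{0}^{t}\sqrt{a(x_{s})}\,dw_{s}+\int_{0}^{t}b(x_{s})\,ds,
\qquad t\ge0.
\end{equation}
A solution is a continuous adapted process on some filtered probability
space $(\Omega,\cF,\{\cF_{t}\},P)$, carrying a $d$-dimensional
$\{\cF_{t}\}$-Wiener process $w$, for which the last integral converges
absolutely and \eqref{sde} holds (a.s.). The question is whether its
finite-dimensional distributions are determined by $a$ and $b$.

For continuous $a$ and bounded $b$ this is a theorem of Stroock and
Varadhan \cite{SV}. For merely measurable $a$ it is false, by examples of
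Nadirashvili \cite{Na} and Safonov \cite{Sa}. With unit diffusion, critical
drifts were treated by R\"ockner and Zhao \cite{RZ} in Lebesgue spaces and
by Kinzebulatov \cite{Ki} in Morrey spaces. Krylov
\cite[Theorem 2.4]{Kr24} proved uniqueness among admissible solutions when
$a^{\#}_{\rho_{a}}$ and $\hat b_{\rho_{b}}$ are small, with $p_{b}$ as close
to $1$ as one wishes. That is the theorem we reprove.

The proof in \cite{Kr24} concerns the operator
$$
\cL u=\tfrac12a^{ij}D_{ij}u+b^{i}D_{i}u
$$
(repeated indices are summed) and has two parts. The first is the
solvability of parabolic equations in mixed-norm Morrey--Sobolev spaces.
It is imported from \cite{Kr23}, which in turn rests on the mixed-norm
theory of Dong and Kim \cite{DK} and on the embedding and interpolation
theorems of \cite{Kr22}. The second is an extension of It\^o's formula to
those spaces. The later book \cite{Kr26}, as its preface explains, bases
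weak uniqueness on the same two parts. We have not been able to consult
the monograph \cite{Kr26b}.

Neither part is needed here. We mollify $a$ and $b$, take the classical
solution $u_{n}$ of $\lambda u_{n}-\cL_{n}u_{n}=f$, and use the usual It\^o
formula. This leaves the error $(\cL-\cL_{n})u_{n}$. It need not tend to
zero in the Morrey norm, but it is bounded in that norm and tends to zero
in measure. A few lines (Lemma \ref{conv}) show that this makes it
negligible along every admissible solution. The bound comes from a single
elliptic estimate for $C^{2}$ functions, which we prove in full. We never
need $u_{n}$ to converge. All results quoted without proof are textbook
facts, and none of them involves Morrey spaces or discontinuous
coefficients.

\begin{remark}
The estimate itself, Theorem \ref{apriori}, is of a known type: see
\cite{CFL} and \cite{DR} for $b=0$, and \cite{Kr23} for Morrey $b$. Its
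proof uses the sharp function method of Krylov \cite{Kr07}, the maximal
theorem of Chiarenza and Frasca \cite{CF}, and Hedberg's way of splitting a
potential \cite{He}, which replaces the embedding theorem of Adams
\cite{Ad}. Lemma \ref{conv} is a gliding hump argument in the spirit of
\cite{KP}, and is related to the description of the K\"othe dual of a
Morrey space in \cite{ST}. The closing induction by Laplace transforms is
the classical one, also used in \cite{Kr24}. What we contribute is the
shorter route through these ideas.
\end{remark}

\section{Morrey spaces and the main result}

Fix $p,q\in(1,\infty)$ and $\beta\in(1,2)$. For functions on $\bR^{d}$ and
on $\bR^{d+1}$, respectively, set
\begin{gather*}
\|f\|=\|f\|_{E_{p,\beta}}=\sup_{\rho\le1}\sup_{B\in\bB_{\rho}}
\rho^{\beta}\|f\|_{p,B},\\
\|f\|_{E_{p,q,\beta}}=\sup_{\rho\le1}\sup_{B\in\bB_{\rho},\,t\in\bR}
\rho^{\beta}\Big(\fint_{t}^{t+\rho^{2}}\|f(s,\cdot)\|_{p,B}^{q}\,ds\Big)^{1/q}.
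\end{gather*}
A norm without a subscript is always that of $E_{p,\beta}$. Note that
$\|f\|\le\sup|f|$.

\begin{definition}[\cite{Kr24}]
Let $x_{\cdot}$ solve \eqref{sde}, and let $\tau_{R}$ be its exit time
from $B_{R}$. The solution is \emph{$E_{p,\beta}$-admissible} if for all
$R,t\in(0,\infty)$ there is $K<\infty$ such that
\begin{equation}\label{adm}
E\int_{0}^{t\wedge\tau_{R}}f(x_{s})\,ds\le K\|f\|
\quad\text{for all Borel }f\ge0.
\end{equation}
It is \emph{$E_{p,q,\beta}$-admissible} if for each $R\in(0,\infty)$ there
is $K<\infty$ such that
$$
E\int_{0}^{R^{2}\wedge\tau_{R}}f(s,x_{s})\,ds\le K\|f\|_{E_{p,q,\beta}}
\quad\text{for all Borel }f\ge0.
$$
\end{definition}

\begin{remark}\label{ell}
The second property implies the first: use it with $R\vee\sqrt t$ in place
of $R$ and with $f$ independent of time, when the two norms agree.
\end{remark}

\begin{theorem}[weak uniqueness]\label{main}
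Let $p_{b}\ge p\beta$. There are $\check a>0$ and $\check b_{0}>0$,
depending only on $d,\delta,p$, with the following property. If
$$
a^{\#}_{\rho_{a}}\le\check a,\qquad
\hat b_{\rho_{b}}\le\check b:=(\beta-1)\check b_{0},
$$
then all solutions of \eqref{sde} that are $E_{p,\beta}$-admissible or
$E_{p,q,\beta}$-admissible have the same finite-dimensional distributions.
\end{theorem}

The proof is completed in Section \ref{last}.

\begin{remark}
This contains Theorem 2.4 of \cite{Kr24}. There $\check a$ may also depend
on $q$, the number $\check b$ may also depend on $q$ and $\rho_{a}$, and it
is assumed in addition that $d/p+2/q\ge\beta$. As there, nothing is
asserted about existence or about solutions that are not admissible.
\end{remark}

\section{Properties of $E_{p,\beta}$}

From now on $p_{b}\ge p\beta$. Unless other arguments are shown, constants
$N$ depend only on $d,\delta,p$. In particular, they do not depend on
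$\beta$. By $C^{2}_{b}$ we denote the functions on $\bR^{d}$ that are
bounded and continuous together with their derivatives of order at most
two. If $B$ is a ball, $cB$ is the concentric ball with $c$ times the
radius. Cubes are open, with edges parallel to the axes.

Let $\rho\le1$, and let $\Gamma$ be a ball of radius $l\ge\rho$ or a cube of
side $l\ge\rho$. Covering $\Gamma$ by at most $N(d)(l/\rho)^{d}$ balls of
radius $\rho$ gives
\begin{equation}\label{cover}
\|f\|_{p,\Gamma}\le N\rho^{-\beta}\|f\|.
\end{equation}

Define the maximal and sharp functions
$$
M_{r}f(x)=\sup_{B\ni x}\|f\|_{r,B},\qquad
f^{\sharp}(x)=\sup_{Q\ni x}\fint_{Q}|f-f_{Q}|\,dy,
$$
where $B$ runs through all balls and $Q$ through cubes of side at most
$4$. The Hardy--Littlewood theorem says that $M_{r}$ is bounded in
$L_{p}(\bR^{d})$ for $1\le r<p$. The Fefferman--Stein theorem \cite{FS}, in
its local form, says that for bounded $f$ and cubes $Q$ of side at most $4$
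\begin{equation}\label{fs}
\|f-f_{Q}\|_{p,Q}\le N\|f^{\sharp}\|_{p,Q}.
\end{equation}

\begin{remark}
For completeness we recall the standard proof of \eqref{fs} (compare
\cite[Section 1]{Kr25}). Assume $f_{Q}=0$, and let $\cM f$ be the maximal
function over the dyadic subcubes of $Q$. For $\lambda>0$ the set
$\{\cM f>\lambda\}$ is the union of the maximal dyadic cubes $P$ with
$|f|_{P}>\lambda$. Each of them has $|f_{P}|\le2^{d}\lambda$, also when
$P=Q$, and $|f|\le\lambda$ a.e.\ on the rest of $Q$. Hence
$$
\lambda\,\big|Q\cap\{|f|>(2^{d}+1)\lambda\}\big|
\le\sum_{P}\int_{P}|f-f_{P}|\,dx\le\int_{\{\cM f>\lambda\}}f^{\sharp}\,dx.
$$
Integrating against $\lambda^{p-2}d\lambda$ gives
$\int_{Q}|f|^{p}\le N\int_{Q}f^{\sharp}(\cM f)^{p-1}$. H\"older's inequality
and the maximal theorem yield \eqref{fs}.
\end{remark}

\begin{lemma}\label{max}
If $1\le r<p$, then $\|M_{r}f\|\le N(d,p,r)\|f\|$.
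\end{lemma}

\begin{proof}
Let $B\in\bB_{\rho}$, $\rho\le1$. A ball meeting $B$ either lies in $3B$
or has radius larger than $\rho$. So by \eqref{cover} we have
$M_{r}f\le M_{r}(fI_{3B})+N\rho^{-\beta}\|f\|$ on $B$. By the
Hardy--Littlewood theorem and \eqref{cover},
$\|M_{r}(fI_{3B})\|_{p,B}\le N(d,p,r)\rho^{-\beta}\|f\|$.
\end{proof}

The next lemma is all that we need to know about the drift.

\begin{lemma}\label{drift}
Let $b$ be any Borel vector field with $\hat b_{1}\le\varepsilon$, where
$\varepsilon>0$. Then for $u\in C^{2}_{b}$
$$
\big\|\,|b|\,|Du|\,\big\|\le
\frac{N\varepsilon}{\beta-1}\big(\|D^{2}u\|+\sup|u|\big).
$$
\end{lemma}

\begin{proof}
Put $F=D^{2}u$. We have
$$
Du(x)=\fint_{B_{1}(x)}Du\,dy-\int_{0}^{1}\fint_{B_{1}}F(x+sy)y\,dy\,ds.
$$
By the divergence theorem the first term has length at most $d\sup|u|$.
The inner mean in the second term is bounded both by $M_{1}F(x)$ and by
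$s^{-\beta}\|F\|$. Use the first bound for $s\le r$ and the second for
$s>r$. Then, for every $r>0$,
$$
|Du(x)|\le d\sup|u|+rM_{1}F(x)+\frac{r^{1-\beta}}{\beta-1}\|F\|.
$$
Where $b(x)\ne0$, choose $r=\varepsilon/|b(x)|$. This gives, everywhere,
$$
|b|\,|Du|\le d\,|b|\sup|u|+\varepsilon M_{1}F
+\frac{\varepsilon^{1-\beta}}{\beta-1}|b|^{\beta}\|F\|.
$$
Since $p\beta\le p_{b}$ and $\beta>1$, we have $\|b\|\le\varepsilon$ and
$\|\,|b|^{\beta}\|\le\varepsilon^{\beta}$. Take norms and apply
Lemma \ref{max}.
\end{proof}

\begin{lemma}\label{sharp}
If $u\in C^{2}_{b}$ and $F=D^{2}u$, then
$\|F\|\le N\|F^{\sharp}\|+N\sup|u|$.
\end{lemma}

\begin{proof}
Let $B\in\bB_{\rho}$, $\rho\le1$, and let $Q\supset2B$ be the concentric
cube of side $4\rho$. For any probability density $\zeta\le N\rho^{-d}$
vanishing outside $2B$ we have
$|F_{Q}-\int F\zeta\,dx|\le N\|F-F_{Q}\|_{p,Q}$. So \eqref{fs} and
\eqref{cover} give
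$$
\rho^{\beta}\|F\|_{p,B}\le N\|F^{\sharp}\|
+\rho^{\beta}\Big|\int F\zeta\,dx\Big|.
$$
If $\rho\le1/2$, take $\zeta$ uniform on $2B$. The last term is then at
most $2^{-\beta}\|F\|\le\|F\|/2$. If $\rho>1/2$, take a translate of a
fixed density in $C_{0}^{\infty}(B_{1})$. Two integrations by parts bound
the last term by $N\sup|u|$. Thus
$\|F\|\le N\|F^{\sharp}\|+\|F\|/2+N\sup|u|$, and $\|F\|$ is finite.
\end{proof}

The last lemma of this section takes the place of the generalized It\^o
formula. We write $\mu(h)=\int h\,d\mu$.

\begin{lemma}\label{conv}
Let $\mu$ be a Borel measure concentrated on $B_{R}$ such that, for some
$K<\infty$, we have $\mu(h)\le K\|h\|$ for all Borel $h\ge0$. Let
$h_{n}\ge0$ be Borel, $\sup_{n}\|h_{n}\|<\infty$, and $h_{n}\to0$ in
Lebesgue measure on $B_{R}$. Then $\mu(h_{n})\to0$.
\end{lemma}

\begin{proof}
Suppose not. After normalizing and passing to a subsequence,
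$\|h_{n}\|\le1$, $\mu(h_{n})\ge2\eta>0$, and $h_{n}\to0$ a.e.\ on $B_{R}$.
The convergence also holds $\mu$-a.e., because $\mu$ vanishes on Lebesgue
null sets. If $H\ge0$ and $\|H\|<\infty$, then $\mu(H\wedge h_{n})\to0$ by
dominated convergence. Hence for large $n$
$$
\mu(H\vee h_{n})=\mu(H)+\mu(h_{n})-\mu(H\wedge h_{n})\ge\mu(H)+\eta.
$$
Starting from $H=0$ and repeating this step $k$ times, we find
$H_{k}=h_{n_{1}}\vee\dots\vee h_{n_{k}}$ with $\mu(H_{k})\ge k\eta$. But
$H_{k}^{p}\le\sum_{i}h_{n_{i}}^{p}$, so $\|H_{k}\|\le k^{1/p}$. Therefore
$k\eta\le Kk^{1/p}$ for all $k$, which is impossible since $p>1$.
\end{proof}

\section{Elliptic estimates and weak uniqueness of solutions of
\eqref{sde}}\label{last}

We use three classical facts about elliptic equations. The first two
concern a constant matrix $A\in\bS_{\delta}$, and reduce to the Laplacian
by a linear change of variables.

(a) (Calder\'on--Zygmund, \cite[Theorem 9.9]{GT}.) If $1<r<\infty$ and
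$g\in L_{r}(\bR^{d})$ has bounded support, then there is
$v\in W^{2}_{r,\mathrm{loc}}$ with $A^{ij}D_{ij}v=g$ and
$\|D^{2}v\|_{L_{r}}\le N(d,\delta,r)\|g\|_{L_{r}}$.

(b) (Weyl's lemma and the interior gradient estimate.) If
$\psi\in L_{1}(B)$ satisfies $A^{ij}D_{ij}\psi=0$ in $B\in\bB_{\rho}$ in the
sense of distributions, then $\psi$ is smooth in $B$ and
$\sup_{(1/2)B}|D\psi|\le N\rho^{-1}\fint_{B}|\psi|\,dx$.

(c) (Schauder theory and the maximum principle, \cite{Kr96}.) If $a$ and
$b$ are smooth and bounded together with each of their derivatives,
$\lambda>0$, and $f\in C_{0}^{\infty}$, then $\lambda u-\cL u=f$ has a
unique solution $u\in C^{2}_{b}$, and $\lambda|u|\le\sup|f|$.

\begin{theorem}\label{apriori}
There are $\check a,\check b_{0}>0$ and $\rho_{0}\ge1$, depending only on
$d,\delta,p$, such that if
\begin{equation}\label{small}
a^{\#}_{\rho_{0}}\le\check a,\qquad\hat b_{1}\le(\beta-1)\check b_{0},
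\end{equation}
then for all $u\in C^{2}_{b}$
\begin{equation}\label{est}
\|D^{2}u\|\le N\|\cL u\|+N\sup|u|.
\end{equation}
\end{theorem}

\begin{proof}
Put $F=D^{2}u$ and $g=a^{ij}D_{ij}u$. Let $p_{1}=p^{1/3}$,
$p_{2}=p^{2/3}$, and define $p_{3}\in(1,\infty)$ by
$1/p_{1}=1/p_{2}+1/p_{3}$. Let $\kappa\ge2d$ be a number to be chosen, and
set $\rho_{0}=4\kappa$. Until $\kappa$ is fixed, constants $N$ do not
depend on it.

Take a cube $Q$ of side $l\le4$ and the concentric ball $B$ of radius
$\kappa l\le\rho_{0}$. Then $Q\subset(1/2)B$. Put $A=a_{B}\in\bS_{\delta}$.
Use (a) with $r=p_{1}$ to find $v$ such that
$A^{ij}D_{ij}v=I_{B}A^{ij}D_{ij}u$. Then (b) applies in $B$ to the entries
of $\Psi=F-D^{2}v$. Therefore
\begin{align*}
\fint_{Q}|F-F_{Q}|\,dx
&\le2\fint_{Q}|D^{2}v|\,dx+Nl\sup_{Q}|D\Psi|\\
&\le N\kappa^{d}\fint_{B}|D^{2}v|\,dx+N\kappa^{-1}\fint_{B}|\Psi|\,dx\\
&\le N\kappa^{d}\|A^{ij}D_{ij}u\|_{p_{1},B}+N\kappa^{-1}\|F\|_{1,B}.
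\end{align*}
Since $a$ is bounded and $\fint_{B}|a-A|\,dx\le\check a$, we have
$\|a-A\|_{p_{3},B}\le N\check a^{1/p_{3}}$. By H\"older's inequality,
$$
\|A^{ij}D_{ij}u\|_{p_{1},B}\le\|g\|_{p_{2},B}
+N\check a^{1/p_{3}}\|F\|_{p_{2},B}.
$$
As $Q$ was arbitrary, we have the pointwise bound
$$
F^{\sharp}\le N\kappa^{d}M_{p_{2}}g
+N\big(\kappa^{-1}+\kappa^{d}\check a^{1/p_{3}}\big)M_{p_{2}}F.
$$
Since $p_{2}<p$, Lemmas \ref{sharp} and \ref{max} now give
$$
\|F\|\le N\kappa^{d}\|g\|
+N\big(\kappa^{-1}+\kappa^{d}\check a^{1/p_{3}}\big)\|F\|+N\sup|u|.
$$
Fix first $\kappa$ and then $\check a$ so that the coefficient of $\|F\|$ on
the right is at most $1/2$. Then $\|F\|\le N\|g\|+N\sup|u|$. Finally,
$g=2\cL u-2b^{i}D_{i}u$, so Lemma \ref{drift} yields
$$
\|F\|\le N\|\cL u\|+N\check b_{0}\big(\|F\|+\sup|u|\big)+N\sup|u|.
$$
Choosing $\check b_{0}$ so that $N\check b_{0}\le1/2$ proves \eqref{est}.
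\end{proof}

\begin{lemma}\label{resolvent}
Assume \eqref{small}, and let $\lambda>0$, $f\in C_{0}^{\infty}$. There are
$u_{n}\in C^{2}_{b}$, depending only on $a,b,\lambda,f$, with the following
property. For every $E_{p,\beta}$-admissible solution of \eqref{sde}, every
$t\ge0$, and every bounded $\cF_{t}$-measurable $\xi$,
\begin{equation}\label{lap}
\lim_{n\to\infty}E\,\xi u_{n}(x_{t})
=\int_{0}^{\infty}e^{-\lambda s}E\,\xi f(x_{t+s})\,ds.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $|f|\le1$ and $|\xi|\le1$. Let $a_{n},b_{n}$ be the
convolutions of $a,b$ with $n^{d}\zeta(nx)$, where
$\zeta\in C_{0}^{\infty}(B_{1})$ is a fixed probability density. Let
$\cL_{n}$ be the corresponding operator. By convexity, $a_{n}$ is
$\bS_{\delta}$-valued and $a_{n},b_{n}$ satisfy \eqref{small}. They are
bounded together with each of their derivatives, because the integrals of
$|a|$ and $|b|$ over unit balls are bounded. By (c) there is
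$u_{n}\in C^{2}_{b}$ with
$$
\lambda u_{n}-\cL_{n}u_{n}=f,\qquad\lambda|u_{n}|\le1.
$$
Then $|\cL_{n}u_{n}|\le2$, so Theorem \ref{apriori} shows that
$\|D^{2}u_{n}\|$ is bounded in $n$. Lemma \ref{drift}, applied to a
constant unit vector and to $b-b_{n}$, shows that $\|Du_{n}\|$ and
$\|\,|b-b_{n}|\,|Du_{n}|\,\|$ are bounded too. Hence the errors
$$
h_{n}:=\cL u_{n}-\lambda u_{n}+f
=\tfrac12(a-a_{n})^{ij}D_{ij}u_{n}+(b-b_{n})^{i}D_{i}u_{n}
$$
satisfy $\sup_{n}\|h_{n}\|<\infty$. On any ball $B_{R}$, the differences
$a-a_{n}$ and $b-b_{n}$ tend to zero in $L_{1}$, while $D^{2}u_{n}$ and
$Du_{n}$ are bounded in $L_{1}$. By the Cauchy--Schwarz inequality,
$\int_{B_{R}}|h_{n}|^{1/2}dx\to0$. Thus $h_{n}\to0$ in measure on $B_{R}$.

Now take an admissible solution and put $\tau=R\wedge\tau_{R}$. By
\eqref{adm}, Lemma \ref{conv} applies to the measure
$\mu(\Gamma)=E\int_{0}^{\tau}I_{\Gamma}(x_{r})\,dr$ and to $|h_{n}|$. It gives
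\begin{equation}\label{err}
E\int_{0}^{\tau}|h_{n}(x_{r})|\,dr\to0\quad\text{as }n\to\infty.
\end{equation}
Set
$$
z^{n}_{s}=e^{-\lambda s}u_{n}(x_{s})-\int_{s}^{\infty}e^{-\lambda r}f(x_{r})\,dr,
\qquad\text{so that}\quad|z^{n}_{s}|\le2\lambda^{-1}e^{-\lambda s}.
$$
It\^o's formula for the $C^{2}$ function $u_{n}$ gives
$$
z^{n}_{t\vee\tau}-z^{n}_{t}=\int_{t}^{t\vee\tau}e^{-\lambda r}h_{n}(x_{r})\,dr
+\int_{t}^{t\vee\tau}e^{-\lambda r}D_{i}u_{n}(x_{r})
\big(\sqrt{a(x_{r})}\big)^{ik}\,dw^{k}_{r}.
$$
The stochastic integral has a bounded integrand and $t\vee\tau$ is a
bounded stopping time, so its product with $\xi$ has mean zero. Therefore
$$
|E\,\xi z^{n}_{t}|\le2\lambda^{-1}Ee^{-\lambda\tau}
+E\int_{0}^{\tau}|h_{n}(x_{r})|\,dr.
$$
Let $n\to\infty$ using \eqref{err}, and then let $R\to\infty$. Since the
paths are continuous, $\tau\to\infty$. We obtain $E\,\xi z^{n}_{t}\to0$,
which is \eqref{lap}.
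\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\check a,\check b_{0},\rho_{0}$ from Theorem \ref{apriori}. By Remark
\ref{ell} it suffices to consider $E_{p,\beta}$-admissible solutions.

We first reduce to \eqref{small}. For $c\ge1$ the process $cx_{t/c^{2}}$
solves \eqref{sde} with coefficients $a(\cdot/c)$ and $c^{-1}b(\cdot/c)$.
These satisfy the assumptions of the theorem with radii $c\rho_{a}$ and
$c\rho_{b}$. The new process is admissible, because
$\|f(c\,\cdot)\|\le N\|f\|$ by \eqref{cover}. Taking $c$ so large that
$c\rho_{a}\ge\rho_{0}$ and $c\rho_{b}\ge1$, we may assume \eqref{small}.

Take two admissible solutions. We show by induction on $k$ that, for
$0=t_{0}\le\dots\le t_{k}$, the law of $(x_{t_{0}},\dots,x_{t_{k}})$ is the
same for both. For $k=0$ this is trivial. Suppose it holds for $k$. Apply
\eqref{lap} with $t=t_{k}$ and $\xi=\phi(x_{t_{0}},\dots,x_{t_{k}})$, where
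$\phi$ is bounded and Borel. By the induction hypothesis, the left side is
the same for both solutions. So the two bounded continuous functions
$s\mapsto E\,\xi f(x_{t_{k}+s})$ have the same Laplace transform at every
$\lambda>0$, and hence coincide. Since $\phi$ and $f\in C_{0}^{\infty}$ are
arbitrary, the claim holds for $k+1$.
\end{proof}

\end{document}
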